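\documentclass[twoside,leqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large A Short Approximation Scheme for TSP with Neighborhoods\\ Among Fat Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Euclidean TSP with neighborhoods (TSPN), one asks for a shortest tour meeting each of $n$ regions. Mitchell's theorem asserts a PTAS for disjoint fat polygons of arbitrary sizes. We give a short, self-contained scheme: discard most of the small regions that lie on the cuts of a shifted dissection, solve the rest by dynamic programming, and restore the discarded regions afterwards. It runs in polynomial time provided that no square is met in disconnected sets by more than $O(\log n)$ regions larger than the optimal tour. This holds if the regions are convex, or if their diameters lie within a polynomial factor of each other. The excluded configuration is the one in which Spirkl found the earlier argument to fail. We do not obtain polynomial time there, and so fall short of the theorem as originally stated. We obtain quasi-polynomial time instead, for all disjoint polygons, fat or not.
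\end{abstract}

\section{Introduction}

A salesman need not always reach his customers at fixed addresses; it may be enough to enter a region belonging to each of them. Finding the shortest closed route that meets $n$ given regions is the {\em TSP with neighborhoods} (TSPN) of Arkin and Hassin~\cite{AH}, an NP-hard problem. Mitchell's theorem~\cite{Mit} asserts that it has a polynomial-time approximation scheme (PTAS) when the regions are disjoint and {\em fat}, meaning that each has area at least a constant times its squared diameter. Such regions may differ widely in size and may have long, thin arms.

We give a simpler scheme, whose running time depends on one further parameter. Call a region {\em large} if its diameter exceeds the optimal tour length. The {\em defect} of an instance is the maximum, over axis-parallel squares $W$, of the number of large regions whose intersection with $W$ is disconnected. Theorem~\ref{thm:main} gives a deterministic PTAS for defect $O(\log n)$. This includes fat regions of any shape whose diameters are polynomially related, and convex fat regions of any size.

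{\em This is less than the statement in~\cite{Mit}, which places no condition on the defect.} For the remaining instances we prove only a quasi-polynomial bound (Theorem~\ref{thm:qptas}). As explained below, the argument of~\cite{Mit} also breaks down on instances of this kind, and we know of no proof of a polynomial bound for them.

\paragraph{Related Work.}
Approximation schemes for fat regions of comparable size appear in~\cite{DM,Bod}. Chan and Elbassioni~\cite{CE} gave a quasi-polynomial scheme for fat regions in doubling metrics, and Chan and Jiang~\cite{CJ} a PTAS when there are a constant number of size classes. For arbitrary disjoint connected regions a constant factor is known~\cite{Mit10}, and APX-hardness is listed as open in~\cite{GS}.

The closest work is~\cite{Mit}. It extends the $m$-guillotine method by segments, called region-spans, that visit all but logarithmically many of the regions crossing a cut. Spirkl~\cite{Spi} pointed out several gaps in the conference version. The revised version addresses some of them, but its Section~4 retains the claim that the regions reaching in from outside the tour's bounding box can be divided between subproblems in polynomially many ways. Spirkl~\cite[Section~1.7]{Spi} refutes this with nested regions of exponentially growing size, each meeting the box in a disconnected set. This is the configuration that the defect measures.

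From~\cite{Mit} we keep three ideas: packing by area, spending one bit on each of $O(\log n)$ regions crossing a cut, and ordering the regions that come from outside. The simplification is that the segments visiting small regions depend only on the input and the dissection, and are added {\em after} the dynamic program. We therefore need no charging scheme for region-spans, no bound on the sum of the diameters, and no argument that the spans stay connected to the tour.

Our dissection, patching and dynamic program follow Arora~\cite{Aro}. Charging a crossing according to its distance from the next one is due to Kisfaludi-Bak, Nederlof and W\k{e}grzycki~\cite{KNW}. Discarding objects that are small relative to a cut has precedents in~\cite{CFS,GS}, and localizing the tour near a vertex in~\cite{GL,Spi,Mit}. We prove the versions we use. Section~\ref{sec:qptas} is in the spirit of the separator-based schemes of~\cite{AW,MRR} and uses a planar support in the sense of~\cite{RR}.

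\paragraph{Preliminaries.}
The regions $P_1,\ldots,P_n$, with $n\ge2$, are pairwise disjoint closed simple polygons having $N$ vertices in all. A region is {\em $\alpha$-fat} if its area is at least $\alpha$ times its squared diameter; all regions are $\alpha$-fat except in Section~\ref{sec:qptas}. A {\em tour} is a closed curve meeting every region, and $L$ is the least length of a tour. Any two points of an optimal tour are at distance at most $L/2$.

We compute on the real RAM. We take $1/\eps\ge8$ to be an integer and prove a ratio of $1+O(\eps)$, which suffices after rescaling $\eps$. The $O$-notation hides absolute constants only, and logarithms are binary. We often use the fact that a curve of length $\lambda$ is covered by at most $1+\lambda/d$ disks of radius $d$.

\section{Structural Results and a Packing Bound}

We first find a square containing an optimal tour.

\begin{lemma}\label{lem:loc}
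Some optimal tour passes within distance $L$ of a vertex of a region.
\end{lemma}

\begin{proof}
Suppose the optimal tour $T$ does not. Since $T$ meets $P_i$ and also leaves it, $T$ contains a point $t_i$ of an edge $e_i$ of $P_i$. This edge extends more than $L$ to both sides of $t_i$. If the lines of $e_1$ and $e_i$ made an angle of at least $45^\circ$, they would cross within distance $\sqrt2\,|t_1t_i|<L$ of both $t_1$ and $t_i$, so $e_1$ and $e_i$ would intersect. Hence, taking $e_1$ horizontal, all the $e_i$ have slopes in $(-1,1)$ and span the narrowest vertical strip containing $T$.

In this strip the edges are ordered from bottom to top. The segment joining the points $t_i$ on the lowest and highest edges meets every $e_i$ and has length at most $L/2$. Its line is parallel to no $e_i$, for otherwise both its ends would lie on $e_i$.

Translate this line. As long as it meets all the $e_i$, the intersection points keep their order, and the distance between the outermost two is an affine function of the translation. Move in a direction in which this distance does not grow, until the line reaches an endpoint of some $e_i$. The segment between the outermost points, traversed twice, is now an optimal tour through a vertex.
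\end{proof}

Let $v$ be the vertex given by the lemma. Shortcut the tour to an optimal polygon $T$ with one corner $t_i$ in each $P_i$; it lies within distance $3L/2$ of $v$. Let $D$ be the distance from $v$ to the farthest region. Then $D\le 3L/2$ and $L\le 2nD$, so one of the numbers $\Lambda=D,2D,4D,\ldots$ not exceeding $4nD$ lies in $[L,2L]$.

The algorithm tries all $O(N\log n)$ {\em guesses} $(v,\Lambda)$. Let $W$ be the closed axis-parallel square of side $6\Lambda$ centered at $v$. Choose coordinates so that $W=[0,K]^2$, where $K\ge16$ is the least power of two with $K\ge n/\eps$. For the right guess, which we assume whenever we refer to $T$ or $L$,
\begin{equation}\label{eq:window}
T\subseteq[K/4,3K/4]^2,\qquad K/12\le L\le K/6,\qquad n=O(\eps L).
\end{equation}

Fatness enters only through the next bound.

\begin{lemma}\label{lem:pack}
A curve of length $\lambda$ meets $O((1+\lambda/d)/\alpha)$ regions with diameter in $(d,2d]$.
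\end{lemma}

\begin{proof}
These regions are disjoint, have area more than $\alpha d^2$ each, and are covered by at most $1+\lambda/d$ disks of radius $3d$.
\end{proof}

\noindent{\bf Remarks.}
(1) Applied to $T$, the lemma shows that $O(1/\alpha)$ regions have diameter in $(d,2d]$ for any $d\ge L$. So the defect is $O(\alpha^{-1}\log n)$ if the largest diameter is within a factor $n^{O(1)}$ of the smallest, or is at most $n^{O(1)}L$. The same count gives $O(\alpha^{-1}\log N)$ for integer coordinates bounded by $N^{O(1)}$.

(2) Convex regions have defect $0$. In the stronger notion of fatness of~\cite{EFMS}, a region occupies a constant fraction of every disk that is centered in it and does not contain it. Each large region then has area $\Omega(L^2)$ within distance $L$ of $t_1$, so the defect is $O(1)$.

\medskip
Choose a {\em shift} $(a,b)$ uniformly from $\{0,\ldots,K-1\}^2$. The {\em root} is the square $[-a,2K-a]\times[-b,2K-b]$, which contains $W$. Halve it by a vertical segment, halve both parts by horizontal segments, and continue alternately down to unit squares, called {\em pixels}. The closed rectangles that arise are {\em cells}, and the halving segments are {\em cuts}.

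The length of a cut is a power of two, at most $2K$. Each side of a cell lies on a single cut or on the boundary of the root. Vertical cuts of length $\lambda$ lie on lines spaced $\lambda$ apart, and horizontal ones on lines spaced $2\lambda$ apart. Hence, for any fixed line $\ell$ of the integer grid,
\begin{equation}\label{eq:prob}
\Pr[\,\ell\text{ contains a cut of length }\lambda\,]\le 2/\lambda .
\end{equation}

We represent tours in a graph $G$ with $K^{O(1)}$ nodes. A node is a pair $(Q,p)$, where $Q$ is a pixel and $p\in\partial Q$ has coordinates that are multiples of $\eps$. Any two nodes of the same pixel are joined by an edge of their Euclidean distance. If $Q$ and $Q'$ share a side, then $(Q,p)$ and $(Q',p)$ are joined by an edge of length zero, a {\em crossing} of the cut containing that side.

A walk in $G$ traces a curve of the same length. It {\em serves} a region if it has a node in a pixel that meets the region; a detour of length less than $3$ then visits the region. A closed walk is {\em light} if it crosses every cut at most $2/\eps+4$ times. A light walk, read from a fixed starting node, has at most
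\[q=4/\eps+9\]
maximal subwalks inside any cell, and at most $q$ outside it.

\begin{lemma}\label{lem:light}
For every shift there is a light closed walk $\omega$ that serves all regions and uses only pixels in the interior of $W$, such that the expected length of $\omega$ is $(1+O(\eps))L$.
\end{lemma}

\begin{proof}
Move each $t_i$ slightly, into the interior of a pixel containing it, so that the new polygon avoids all integer points and has length at most $L+n$. It crosses the grid lines $X=O(L+n)=O(L)$ times. List the crossings of each line in their order along the line. Round each to the nearest multiple of $\eps$ on its pixel side, and straighten the pieces in between. This gives a closed walk $\omega_0$ (a single node if $X=0$) of length at most $L+n+\eps X$. It serves all regions and does not depend on the shift. The {\em gap} of a crossing of $\omega_0$ is its distance to the next one on the same line.

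On each cut, of length $\lambda$ say, divide the crossings of $\omega_0$ into groups by breaking the list at every gap exceeding $\eps\lambda$. There are at most $1/\eps$ groups. For each group $x_1,\ldots,x_t$, do the following.
\begin{itemize}
\item Remove $x_1,\ldots,x_t$.
\item On each side of the cut, join the end of $x_j$ to the end of $x_{j+1}$ by the straight path along the cut, through the pixels on that side. Take this path once for odd $j$ and twice for even $j$.
\item Put back $x_t$, once if $t$ is odd and twice if $t$ is even.
\end{itemize}
Each end of each $x_j$ loses one edge and gains an odd number, and all these ends remain connected to each other. The result is a connected Eulerian multigraph containing the nodes of $\omega_0$; let $\omega$ be an Euler tour of it. Its pixels lie in the bounding box of those of $\omega_0$, hence in the interior of $W$.

A cut $\tau$ keeps at most $2/\eps$ crossings from its own groups. A path added along a cut $\sigma$ stays in one half of the cell that $\sigma$ divides, next to $\sigma$. So it can cross $\tau$ only if an end of $\tau$ is interior to $\sigma$. Each end of $\tau$ is interior to at most one cut, and at most one of the paths along that cut crosses $\tau$, with multiplicity at most two. Thus $\omega$ is light.

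A gap of length $g>0$ is added at most four times, and only if its line contains a cut of length at least $g/\eps$. By~\eqref{eq:prob}, summed over powers of two, this has probability at most $4\eps/g$. The expected added length is at most $16\eps X=O(\eps L)$.
\end{proof}

\section{Approximation Scheme}

A dynamic program over the cells must record which regions are to be served in each cell. The difficulty is that many regions may meet the boundary of a cell, and we cannot try all subsets of them. We treat separately the {\em inner} regions, which lie in the interior of $W$, and the remaining {\em outer} regions.

The inner regions are {\em thinned} as follows. Let $M=(\log K)/\eps$, and divide every cut into $M$ closed segments of equal length, called {\em slots}. Process the slots in any order. At slot $I$, consider the inner regions, not yet discarded, that meet $I$ and have diameter at most $|I|$. If there are two or more, keep one, discard the others, and call $I$ {\em used}. The regions never discarded, including all outer regions, are the {\em survivors}.

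\begin{lemma}\label{lem:few}
Every cut meets $O(M/\alpha)$ inner survivors.
\end{lemma}

\begin{proof}
Let the cut have length $\lambda$, and put $w=\lambda/M$. Each of its $M$ slots meets at most one inner survivor of diameter at most $w$. Every other inner region has diameter in $(2^jw,2^{j+1}w]$ for some $j$ with $0\le j\le\log(2KM)=O(\log K)$. By Lemma~\ref{lem:pack}, the cut meets $O((1+M/2^j)/\alpha)$ regions for each $j$. The sum is $O(M/\alpha)$.
\end{proof}

\begin{lemma}\label{lem:repair}
A closed curve meeting all survivors can be extended to a tour by adding length at most $4\sum_{I\text{ used}}|I|$. The expectation of this sum is $O(\eps L)$.
\end{lemma}

\begin{proof}
Treat the used slots in reverse order. When we reach $I$, the curve meets, by induction, every region that was present just after $I$ was processed. In particular it meets the region kept at $I$, so it passes within distance $|I|$ of $I$. A detour of length at most $4|I|$ covers $I$ and thereby meets all regions discarded there.

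Fewer than $n$ slots are used, so those of length at most $1$ contribute at most $n=O(\eps L)$. Now fix a cut length $\lambda$ with $w=\lambda/M>1$. A used slot of length $w$ meets a region of diameter at most $w$, and $T$ meets that region. So the slot is covered by unit grid edges of its cut that lie within distance $3w$ of $T$. There are $O((1+L/w)w^2)=O(Lw)$ unit edges this close to $T$, since $w=O(L)$. By~\eqref{eq:prob}, each lies on a cut of length $\lambda$ with probability at most $2/\lambda$. Thus the used slots of length $w$ have expected total length $O(Lw/\lambda)=O(L/M)$. Summing over the $O(\log K)$ values of $\lambda$ gives $O(\eps L)$.
\end{proof}

We turn to the outer regions. Call an outer region $P$ {\em plain} if $P\cap W$ is connected, and {\em split} otherwise. Let $h$ be a given bound on the defect. For the right guess, every outer region meets both $T$ and $\partial W$, so it is large by~\eqref{eq:window}. We therefore abandon a guess if some region misses $W$ or if more than $h$ regions are split. For each plain region $P$, fix a point $z_P\in P\cap\partial W$, and order the plain regions as these points occur along $\partial W$.

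A set $Y$ of survivors is {\em admissible} for a cell $R$ if
\begin{itemize}
\item[(i)] it contains every inner survivor in the interior of $R$, and none that is disjoint from $R$; and
\item[(ii)] its plain regions form at most $2q$ intervals in the order.
\end{itemize}
An inner survivor left undecided by (i) meets one of the at most four cuts bounding $R$. By Lemma~\ref{lem:few}, the number of admissible sets is therefore at most
\begin{equation}\label{eq:count}
2^{O(M/\alpha)}\cdot(n+1)^{4q}\cdot2^h=2^hK^{O(1/(\alpha\eps))}.
\end{equation}

\begin{lemma}\label{lem:assign}
Let $\omega$ be the walk of Lemma~\ref{lem:light}. Each survivor can be assigned to a pixel of $\omega$ that meets it, so that for every cell $R$ the set $Y(R)$ of regions assigned to pixels of $R$ is admissible.
\end{lemma}

\begin{proof}
Assign each inner survivor and each split region to any pixel of $\omega$ that meets it. This gives (i). Let $U$ be the union of the pixels of $\omega$. For plain $P$, take a path $\gamma_P$ in $P\cap W$ from $z_P$ to $U$, stopped at its first point in $U$. Assign $P$ to a pixel of $\omega$ containing that point. The paths $\gamma_P$ are pairwise disjoint and avoid the interior of $U$.

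Fix $R$. Call two pixels of $\omega$ adjacent if they share a side and are both inside or both outside $R$. This relation has at most $2q$ connected classes, since each maximal subwalk inside or outside $R$ stays in one class. Color each plain region by the class of its pixel.

If $P$ and $P'$ have the same color, then $z_P$ and $z_{P'}$ are joined by a curve in $W$ that follows $\gamma_P$, passes through the interior of the union of that class, and returns along $\gamma_{P'}$. Such curves for different colors are disjoint, so their ends cannot alternate on $\partial W$. Hence the sequence of colors has no subsequence $x,y,x,y$ with $x\ne y$. A sequence on $c$ symbols with this property has at most $2c-1$ maximal constant runs~\cite{DS}. Ours thus has fewer than $4q$ runs, and those with colors inside $R$ form at most $2q$ intervals.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
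Given $\eps$, $h$, and disjoint $\alpha$-fat regions of defect at most $h$, a tour of length $(1+O(\eps))L$ can be computed deterministically in time
\[2^{O(h)}\,(n/\eps)^{O(1/(\alpha\eps))}\,N^{O(1)}.\]
In particular, TSPN for disjoint fat regions of defect $O(\log N)$ has a PTAS.
\end{theorem}

\begin{proof}
For every guess and each of the $K^2$ shifts, thin the regions and run the dynamic program of the next section. Any walk it returns serves all survivors. Add detours of total length at most $3n$ to visit them, and extend the result to a tour by Lemma~\ref{lem:repair}. Output the shortest tour found.

For the right guess, the dynamic program returns a walk no longer than $\omega$. By Lemmas~\ref{lem:light} and~\ref{lem:repair} and by~\eqref{eq:window}, the resulting tour has length $(1+O(\eps))L$ on average over the shifts, and hence for some shift. The time bound follows from the next section, as $K<2n/\eps$.
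\end{proof}

\section{The Algorithm}\label{sec:dp}

A subproblem consists of
\begin{itemize}
\item[(a)] a cell $R$;
\item[(b)] an {\em interface} $\Pi$, which is a list of at most $q$ ordered pairs of nodes in $R$; and
\item[(c)] a set $Y$ admissible for $R$.
\end{itemize}
A solution is a family of walks inside $R$, one from $u$ to $u'$ for each pair $(u,u')$ in $\Pi$, that together serve $Y$. We compute a value for each subproblem, from the pixels upward.

If $R$ is a pixel, we join each pair directly. The value is the total length if these walks serve $Y$, and $\infty$ otherwise.

Now let $R$ have halves $R_1$ and $R_2$. Interfaces $\Pi_1,\Pi_2$ for the halves {\em refine} $\Pi$ if their pairs can be arranged, each used once, into one sequence for each pair $(u,u')$ of $\Pi$. That sequence must start at $u$ and end at $u'$, and a crossing must join the end of each of its pairs to the start of the next. The value of $(R,\Pi,Y)$ is the least sum of the values of $(R_1,\Pi_1,Y_1)$ and $(R_2,\Pi_2,Y_2)$, over all refinements of $\Pi$ and all admissible $Y_1,Y_2$ with union $Y$.

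By induction, every finite value is the length of a solution, obtained by concatenating walks. We return the best solution at the root in which $\Pi$ is a single pair $(u,u)$ and $Y$ contains all survivors. It is a closed walk serving all survivors.

To compare it with $\omega$, fix a starting node of $\omega$, and let $\Pi(R)$ list the ends of the maximal subwalks of $\omega$ in $R$. By lightness and Lemma~\ref{lem:assign}, $(R,\Pi(R),Y(R))$ is a subproblem for every cell $R$. The corresponding subproblems of its halves are among the choices in the recurrence. By induction, its value is at most the length of $\omega$ inside $R$.

There are $O(K^2)$ cells. Each has $K^{O(q)}$ interfaces and the number of admissible sets in~\eqref{eq:count}, and a refinement can be tested by trying $q^{O(q)}=K^{O(q)}$ arrangements. The total time is $2^{O(h)}K^{O(1/(\alpha\eps))}N^{O(1)}$. This completes the proof of Theorem~\ref{thm:main}.

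\section{Instances of Large Defect}\label{sec:qptas}

This section is not needed for Theorem~\ref{thm:main}. We drop both fatness and the bound on the defect; Lemmas~\ref{lem:loc} and~\ref{lem:light} used neither. In place of thinning we use the theorem of Lipton and Tarjan~\cite{LT}: the vertices of an $m$-vertex planar graph can be partitioned in polynomial time into sets $A,B,S$ with $|A|,|B|\le2m/3$, $|S|\le\sqrt{8m}$, and no edge between $A$ and $B$.

\begin{lemma}\label{lem:support}
Given cells with disjoint interiors, one can construct in polynomial time a planar graph on them in which the cells meeting any one region induce a connected subgraph.
\end{lemma}

\begin{proof}
Enlarge the regions slightly, keeping them disjoint, and shrink the cells by much less. We can arrange that the cells become disjoint, the boundaries are in general position, and each cell meets the same regions as before. Removing the interiors of the cells breaks the regions into disjoint polygonal fragments. The graph of contacts between fragments and cells is planar. Since a region is connected, its fragments and the cells it meets form a connected subgraph. Contract each fragment into a cell it touches, deleting those that touch none.
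\end{proof}

\begin{theorem}\label{thm:qptas}
For any disjoint simple polygons, a tour of length $(1+O(\eps))L$ can be computed deterministically in time $2^{O(\eps^{-3}\log^4(n/\eps))}N^{O(1)}$.
\end{theorem}

\begin{proof}
Again try all guesses and shifts. A {\em task} consists of at most $2M^2$ cells of equal depth in the dissection, each with a nonempty interface, and a set $Y$ of regions. We seek walks realizing the interfaces, and we may {\em buy} cells. A bought cell of perimeter $p$ costs $2p$, which pays for a detour from the walk around its boundary. Every region of $Y$ must be served by the walks or meet the boundary of a bought cell. We start with the root, all regions, and each possible interface $(u,u)$. A task is handled by the first rule that applies.
\begin{enumerate}
\item If some region of $Y$ meets none of the cells, fail.
\item If there are more than $M^2$ cells, separate the graph of Lemma~\ref{lem:support} into $A,B,S$. Buy the cells of $S$, and drop the regions meeting their boundaries. Every other region of $Y$ lies in the interior of a cell of $S$, or meets only cells of $A$, or meets only cells of $B$. Solve the three corresponding tasks separately.
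\item If the cells are pixels, join each pair directly.
\item Otherwise, try every way of refining all the interfaces. For each, solve the task formed by $Y$ and the halves with nonempty interfaces. Keep the cheapest outcome.
\end{enumerate}
Every successful outcome concatenates to a closed walk. With the detours around bought cells, and detours of total length at most $3n$, it becomes a tour.

Rule~2 turns $m\le2M^2$ cells into parts of size at most $2m/3$, so it is applied at most twice in succession. Rule~4 has $K^{O(qM^2)}$ choices, and there are $O(\log K)$ depths. This gives the time bound.

Take the right guess and a shift for which $\omega$ has length $(1+O(\eps))L$, and follow the interfaces of $\omega$ in rule~4. Every region of a task is then served by $\omega$ within one of the task's cells, so no task fails. The walk obtained is no longer than $\omega$.

It remains to bound the purchases. At a depth where cells have perimeter $p=O(L)$, the walk $\omega$ visits $O(L/p)$ cells. Each takes part in at most two applications of rule~2, and each application buys at most a fraction $\sqrt{8/m}\le\sqrt8/M$ of its $m$ cells. The cost is $O(L/M)$ per depth, and $O(\eps L)$ in all.
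\end{proof}

\section{Conclusion}

Thinning leaves logarithmically many inner regions on each cut, and planarity orders the outer regions that meet the window in one piece. The only step of Theorem~\ref{thm:main} that can take superpolynomial time is deciding where to visit the outer regions that meet it in several pieces. Two questions remain.
\begin{description}
\item[(1)] Is there a PTAS for disjoint fat regions of unbounded defect, as stated in~\cite{Mit}?
\item[(2)] Can Theorem~\ref{thm:qptas} be improved to polynomial time? This would settle (1), as well as the question of a PTAS for arbitrary disjoint regions raised in~\cite{Mit}.
\end{description}

\begin{thebibliography}{99}\small

\bibitem{AW} A.~Adamaszek and A.~Wiese. Approximation schemes for maximum weight independent set of rectangles. In {\em Proc. FOCS}, 2013.

\bibitem{AH} E.~M. Arkin and R.~Hassin. Approximation algorithms for the geometric covering salesman problem. {\em Discrete Appl. Math.}, 55, 1994.

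\bibitem{Aro} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. {\em J. ACM}, 45(5), 1998.

\bibitem{Bod} H.~L. Bodlaender, C.~Feremans, A.~Grigoriev, E.~Penninkx, R.~Sitters, and T.~Wolle. On the minimum corridor connection problem and other generalized geometric problems. {\em Comput. Geom.}, 42, 2009.

\bibitem{CE} T.-H.~H. Chan and K.~Elbassioni. A QPTAS for TSP with fat weakly disjoint neighborhoods in doubling metrics. {\em Discrete Comput. Geom.}, 46, 2011.

\bibitem{CJ} T.-H.~H. Chan and S.~H.-C. Jiang. Reducing curse of dimensionality: Improved PTAS for TSP (with neighborhoods) in doubling metrics. {\em ACM Trans. Algorithms}, 14(1), 2018.

\bibitem{CFS} V.~Cohen-Addad, A.~E. Feldmann, and D.~Saulpic. Near-linear time approximation schemes for clustering in doubling metrics. {\em J. ACM}, 68(6), 2021.

\bibitem{DS} H.~Davenport and A.~Schinzel. A combinatorial problem connected with differential equations. {\em Amer. J. Math.}, 87, 1965.

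\bibitem{DM} A.~Dumitrescu and J.~S.~B. Mitchell. Approximation algorithms for TSP with neighborhoods in the plane. {\em J. Algorithms}, 48, 2003.

\bibitem{EFMS} K.~Elbassioni, A.~V. Fishkin, N.~H. Mustafa, and R.~Sitters. Approximation algorithms for Euclidean group TSP. In {\em Proc. ICALP}, 2005.

\bibitem{GS} B.~Ghaseminia and M.~R. Salavatipour. A PTAS for TSP with neighbourhoods over parallel line segments. In {\em Proc. SoCG}, 2025. arXiv:2504.02190.

\bibitem{GL} J.~Gudmundsson and C.~Levcopoulos. A fast approximation algorithm for TSP with neighborhoods. {\em Nordic J. Comput.}, 6, 1999.

\bibitem{KNW} S.~Kisfaludi-Bak, J.~Nederlof, and K.~W\k{e}grzycki. A Gap-ETH-tight approximation scheme for Euclidean TSP. {\em J. ACM}, 72(6), 2025.

\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. {\em SIAM J. Appl. Math.}, 36(2), 1979.

\bibitem{Mit} J.~S.~B. Mitchell. A PTAS for TSP with neighborhoods among fat regions in the plane. In {\em Proc. SODA}, 2007. Revised version, arXiv:1703.01646.

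\bibitem{Mit10} J.~S.~B. Mitchell. A constant-factor approximation algorithm for TSP with pairwise-disjoint connected neighborhoods in the plane. In {\em Proc. SoCG}, 2010.

\bibitem{MRR} N.~H. Mustafa, R.~Raman, and S.~Ray. Quasi-polynomial time approximation scheme for weighted geometric set cover on pseudodisks and halfspaces. {\em SIAM J. Comput.}, 44(6), 2015.

\bibitem{RR} R.~Raman and S.~Ray. Constructing planar support for non-piercing regions. {\em Discrete Comput. Geom.}, 64, 2020.

\bibitem{Spi} S.~Spirkl. The guillotine subdivision approach for TSP with neighborhoods revisited. arXiv:1312.0378.

\end{thebibliography}

\end{document}
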